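\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GUE}{\mathrm{GUE}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\newtheorem{tthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}

\title{KPZ statistics of the second class particle\\ at a hard shock via counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the asymmetric simple exclusion process (ASEP), place a second class particle
at the point where two rarefaction fans will first touch. Nejjar proved that its
rescaled position converges, in a double limit, to the difference of two
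independent $\GUE$ Tracy-Widom variables. We give a short proof of this theorem.
By counting sites, we express the position exactly through two currents of ASEPs
with step initial data and the rank of the particle within a finite block. The
rank has a limit law which depends only on the asymmetry. No mixing time bounds
are needed, and the configuration at the shock is never analyzed.
\end{abstract}

\section{Introduction}

In the Burgers equation
\[
\partial_t\rho+\gamma\,\partial_x[\rho(1-\rho)]=0,\qquad \gamma>0,
\]
a downward jump of the density opens into a rarefaction fan, and two fans which
run into each other form a shock. A microscopic model for this equation is the
asymmetric simple exclusion process (ASEP) on $\Z$. Its particles jump one step
to the right at rate $p\in(1/2,1]$ and one step to the left at rate $q=1-p$,
provided the target site holds a hole. Throughout, $\gamma=p-q$ and $\tau=q/p$.

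On the lattice, a shock is tracked by a second class particle. First class
particles have priority over it, and it has priority over holes. Two neighbors
of different priority are exchanged at rate $p$ if the higher one is on the
left, and at rate $q$ otherwise. For deterministic initial data, the
fluctuations of this particle are expected to be those of the
Kardar-Parisi-Zhang (KPZ) class.

The initial data of this paper are those of Nejjar \cite{N20}. For $C\in\R$ and
large $t$, let
\[
N=\lfloor\gamma(t-Ct^{1/2})\rfloor .
\]
Put first class particles on $\Z_{<-N}\cup\{1,\ldots,N\}$, the second class
particle at $0$, and holes elsewhere. The two resulting fans touch at the origin
around time $t$, in a \emph{hard shock} between the densities $0$ and $1$. Let
$X(\ell)$ be the position of the second class particle at time $\ell$. Write
$F_{\GUE}$ for the $\GUE$ Tracy-Widom distribution function \cite{TW94}, and set
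\[
C(M)=2\sqrt{M/\gamma},\qquad M\in\Z_{\geq1}.
\]
Our aim is a short proof of the main result of \cite{N20}.

\begin{tthm}\label{main}
Let $p\in(1/2,1]$ and $C=C(M)$, and let $Y_{\GUE},Y'_{\GUE}$ be independent with
distribution function $F_{\GUE}$. For every $s\in\R$,
\[
\lim_{M\to\infty}\lim_{t\to\infty}\Pb\left(\frac{X(t)}{M^{1/3}}\leq s\right)
=\Pb(Y'_{\GUE}-Y_{\GUE}\leq s).
\]
\end{tthm}

Apart from textbook facts, the proof uses two published results on the position
of one particle in ASEP with step initial data. They are stated in
Section~\ref{step}, and \cite{N20} takes the same two results as input.

\subsection{Comparison with earlier work}

For Bernoulli initial data, P.~A.~Ferrari and Fontes \cite{FF94} showed that a
second class particle at a shock is governed by a number of holes minus a number
of particles, both read off at time zero. Nejjar \cite{N20} found the
counterpart for the hard shock. He compares the incoming particles and holes
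with those of step ASEPs, localizes $X$ shortly before time $t$, and cuts out a
window around it. He then shows that this window relaxes in the remaining time,
using the mixing time bounds of \cite{BBHM} and several estimates from
\cite{N19}. In \cite{N21} he built on this argument to compute the $t\to\infty$
law at fixed $M$, which we recover in \eqref{fixedC}. What is new here is the
proof, which needs none of these four steps.

For $p=1$, second class particles at shocks have been treated by last passage
percolation \cite{FGN}, by color-position symmetry \cite{BB21,BF}, and by an
exact identity involving two height functions \cite{FN}.
Proposition~\ref{count} is an identity of the last kind, with one extra term
which accounts for $q>0$. Bufetov and Dordzhiev \cite{BD} recently used Hecke
algebras to obtain a different exact formula for ASEP with arbitrary initial
data, and they announce applications to shocks. We do not use their formula.

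Two ideas are borrowed. First, the relative order of intermediate classes of
particles has an invariant blocking measure, however the other classes move.
This goes back to Ferrari, Kipnis and Saada \cite{FKS}; see also \cite{BS} and
\cite[Proposition 3.1]{BB24}, and \cite{ACH,DZ} for related bounds on overtaking
between classes. Second, we decouple two currents by slow decorrelation
\cite{Fer08,CFP} followed by a restriction to disjoint sets of clocks. This is
the strategy of \cite{N19,N20}. We prove both in the form needed here.

\subsection{Heuristics and method of proof}\label{method}

We give the particles and holes which start outside $[-N,N]$ classes of their
own. Thus we consider the ASEP $(\omega_\ell)_{\ell\geq0}$ with five
\emph{letters}, larger letters having priority, started from
\[
\omega_0=(\ldots,2,2,\underbrace{-1,\ldots,-1}_{N},0,
\underbrace{1,\ldots,1}_{N},-2,-2,\ldots),\qquad \omega_0(0)=0 .
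\]
Reading positive letters as first class particles and negative letters as holes
gives back the original process. So $X(\ell)$ is the position of the letter $0$.

We call the $2N+1$ letters with values in $\{-1,0,1\}$ the \emph{block}. At each
time, we give the block letters the \emph{ranks} $-N,\ldots,N$ from left to
right. Let $K_\ell$ be the rank of the letter $0$ at time $\ell$, and let
\[
\cP_\ell(x)=\#\{j>x:\omega_\ell(j)=2\},\qquad
\cH_\ell(x)=\#\{j\leq x:\omega_\ell(j)=-2\}.
\]
Each $2$ which passes the second class particle moves it to the left, each $-2$
moves it to the right, and its remaining moves are recorded by its rank. This
gives an exact identity.

\begin{prop}\label{count}
For all $\ell\geq0$ and $x\in\Z$, almost surely,
\[
X(\ell)\leq x\quad\Longleftrightarrow\quad
\cH_\ell(x)-\cP_\ell(x)+K_\ell\leq x .
\]
\end{prop}

\begin{proof}
Only finitely many exchanges occur up to time $\ell$. Choose $L>\max\{N,|x|\}$
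such that none involves a site left of $-L$. Then $[-L,\infty)$ contains exactly
$L-N$ letters $2$, and it contains all letters other than $2$. Of the $x+L+1$
sites in $[-L,x]$, therefore, $L-N-\cP_\ell(x)$ carry a $2$ and $\cH_\ell(x)$
carry a $-2$. Hence the number of block letters at sites $\leq x$ is
\[
N+1+x+\cP_\ell(x)-\cH_\ell(x).
\]
The letter $0$ is among them if and only if this number is at least
$N+1+K_\ell$.
\end{proof}

The letters $\pm2$ cannot reorder the block. They only suspend exchanges between
block letters which they separate, and this does not disturb the equilibrium of
the order. The order starts out sorted, so it comes close to equilibrium in a
time of order one, long before any $\pm2$ is near the origin. This leads to the
next theorem, in which $\dTV$ is the total variation distance between the laws
of two random variables.

\begin{tthm}\label{rank}
There is a $\Z$-valued random variable $V$, independent of the ASEP and with a
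law depending only on $p$, such that for all $C\in\R$ and $x\in\Z$,
\[
\lim_{t\to\infty}
\dTV\big((\cP_t(x),\cH_t(x),K_t),\,(\cP_t(x),\cH_t(x),V)\big)=0 .
\]
\end{tthm}

The letters $2$ by themselves form an ASEP with step initial data, and so do the
letters $-2$ after a reflection. The limit laws of $\cP_t(x)$ and $\cH_t(x)$ are
therefore known, and only their independence requires an argument. We write
$\Rightarrow$ for convergence in distribution.

\begin{tthm}\label{currents}
For each $C\in\R$ there are independent, identically distributed
$\Z_{\geq0}$-valued random variables $Z_C,Z'_C$ such that for all $x\in\Z$,
\[
(\cP_t(x),\cH_t(x))\Rightarrow(Z_C,Z'_C)\qquad\text{as }t\to\infty .
\]
Moreover, $(M-Z_{C(M)})/M^{1/3}\Rightarrow Y_{\GUE}$ as $M\to\infty$.
\end{tthm}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Proposition~\ref{count} and Theorems~\ref{rank} and~\ref{currents} give, for all
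$C\in\R$ and $x\in\Z$,
\begin{equation}\label{fixedC}
\lim_{t\to\infty}\Pb(X(t)\leq x)=\Pb(Z'_C-Z_C+V\leq x).
\end{equation}
Take $C=C(M)$ and $x=\lfloor sM^{1/3}\rfloor$. Then the inner limit in
Theorem~\ref{main} exists and equals
\[
\Pb\left(\frac{M-Z_{C(M)}}{M^{1/3}}-\frac{M-Z'_{C(M)}}{M^{1/3}}
+\frac{V}{M^{1/3}}\leq s\right).
\]
As $M\to\infty$, the first two fractions converge jointly in distribution to
$Y'_{\GUE}$ and $Y_{\GUE}$, and the third tends to $0$. The claim follows, since
$Y'_{\GUE}-Y_{\GUE}$ has no atoms.
\end{proof}

\subsection{Updates and basic coupling}\label{basic}

We use the graphical construction in the following form. Each edge $(j,j+1)$
carries an independent Poisson clock of rate $1$, and each ring comes with an
independent coin. At a ring the edge is \emph{updated}: its two letters are put
in increasing order with probability $p$, and in decreasing order with
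probability $q$. In a bounded time interval, almost surely infinitely many edges
on either side of the origin are \emph{silent}, that is, do not ring. So the
process is well defined, and a configuration which is constant near $-\infty$
and near $+\infty$ undergoes finitely many exchanges in finite time.

Under the basic coupling, several configurations use the same clocks and coins.
Applying a nondecreasing function to all letters commutes with updates, which
justifies the projections in Section~\ref{method}. Now let $\zeta\leq\zeta'$ be
in $\{0,1\}^{\Z}$. Both are such projections of $\zeta+\zeta'$. Hence they stay
ordered, and the number of sites at which they differ is conserved.

\subsection{Outline}

Section~\ref{step} states the input on step initial data, and
Section~\ref{countable} introduces the equilibrium which defines $V$.
Theorem~\ref{currents} is proved in Section~\ref{seccurrents} and
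Theorem~\ref{rank} in Section~\ref{secrank}.

\section{ASEP with step initial data}\label{step}

Start ASEP with particles on $\Z_{<0}$. Let $x_m(\ell)$ be the position at time
$\ell$ of the $m$-th particle from the right, and let $J_\ell(y)$ be the number
of particles at sites $>y$.

\begin{defin}
Let $m\geq1$ and $c\in\R$. For $p<1$, let $A_c$ be the restriction to
$L^2(-c,\infty)$ of the trace class (Mehler) operator on $L^2(\R)$ with kernel
$\frac{p}{\sqrt{2\pi}}e^{-(p^2+q^2)(z^2+z'^2)/4+pqzz'}$, and set
\[
F_{m,p}(c)=\frac{1}{2\pi i}\oint
\frac{\det(I-\lambda A_c)}{\prod_{k=0}^{m-1}(1-\lambda\tau^k)}\,
\frac{\mathrm{d}\lambda}{\lambda},
\]
where the contour goes once counterclockwise around all poles. For $p=1$, let
$F_{m,1}$ be the distribution function of the largest eigenvalue of an
$m\times m$ $\GUE$ matrix with entries of variance $1$.
\end{defin}

Each $F_{m,p}$ is continuous, and $F_{1,p}(c)\to0$ as $c\to-\infty$. For $p<1$
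this follows from the continuity of Fredholm determinants in trace norm and from
$F_{1,p}(c)=1-\det(I-A_c)$. We quote the following two results.

\begin{tthm}[{\cite[Theorem 2]{TW09}; for $p=1$, \cite{GW} with \cite{Bar}}]
\label{TW}
For $m\geq1$ and $c\in\R$,
\[
\lim_{\ell\to\infty}\Pb\big(x_m(\ell)\geq\gamma(\ell-c\ell^{1/2})\big)
=F_{m,p}(c).
\]
\end{tthm}

\begin{prop}[{\cite[Proposition 2.1]{N19}}]\label{edge}
For $s\in\R$,
\[
\lim_{m\to\infty}F_{m,p}\big(\gamma^{-1/2}(2\sqrt m+sm^{-1/6})\big)=F_{\GUE}(s).
\]
\end{prop}

Let us restate them in terms of $J$. By Theorem~\ref{TW}, $F_{m,p}(c)$ is
nondecreasing in $c$ and nonincreasing in $m$. For fixed $c$,
Proposition~\ref{edge} bounds its limit as $m\to\infty$ by $F_{\GUE}(s)$ for
every $s$, so this limit is $0$. Hence
\[
\Pb(Z_c\geq m)=F_{m,p}(c),\qquad m\geq1,
\]
defines a $\Z_{\geq0}$-valued random variable $Z_c$. Put $Z_{-\infty}=0$. Since
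$J_\ell(y)\geq m$ means $x_m(\ell)>y$, Theorem~\ref{TW} and the properties of
$F_{m,p}$ above show that, as $\ell\to\infty$,
\begin{equation}\label{J}
J_\ell(y_\ell)\Rightarrow Z_c\qquad\text{whenever}\qquad
\frac{\gamma\ell-y_\ell}{\gamma\ell^{1/2}}\to c\in[-\infty,\infty).
\end{equation}
Next, $m=\lceil M-sM^{1/3}\rceil$ satisfies $2\sqrt M=2\sqrt m+(s+o(1))m^{-1/6}$
as $M\to\infty$. By Proposition~\ref{edge}, monotonicity in $c$ and the
continuity of $F_{\GUE}$,
\begin{equation}\label{ZGUE}
\Pb\left(\frac{M-Z_{C(M)}}{M^{1/3}}\leq s\right)=F_{m,p}(C(M))\to F_{\GUE}(s).
\end{equation}

\section{A countable state space ASEP}\label{countable}

Let $\Omega$ be the countable set of words $w\in\{-1,0,1\}^{\Z}$ obtained from
the sorted word $\sgn=(\ldots,-1,-1,0,1,1,\ldots)$ by permuting finitely many
entries. Let $\inv(w)=\#\{i<j:w(i)>w(j)\}$, and let $(W_\ell)_{\ell\geq0}$ be
the ASEP on $\Omega$ started from $W_0=\sgn$. The next lemma is standard.

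\begin{lem}\label{eq}
There is a probability measure $\pi$ on $\Omega$ with $\pi(w)$ proportional to
$\tau^{\inv(w)}$, where $0^0=1$. The update of any single edge preserves $\pi$.
If $W_\infty$ has law $\pi$, then $\dTV(W_T,W_\infty)\to0$ as $T\to\infty$.
\end{lem}

\begin{proof}
If $q=0$, then $\pi$ is the point mass at $\sgn$, which no update changes. Let
$q>0$ and $(\tau)_n=\prod_{i=1}^n(1-\tau^i)$. By MacMahon's formula
\cite[Proposition 1.7.1]{St}, the words which agree with $\sgn$ outside $[-n,n]$
have total weight
\[
\frac{(\tau)_{2n+1}}{(\tau)_n(\tau)_1(\tau)_n}\leq(\tau)_\infty^{-3}<\infty .
\]
So $\pi$ exists. Exchanging two neighboring letters which are in strictly
increasing order multiplies the weight by $q/p$. Hence each update is reversible
for $\pi$. The chain $W$ is thus irreducible and nonexplosive with reversible
distribution $\pi$, and so it converges to $\pi$.
\end{proof}

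We let $V$ have the law of the position of the letter $0$ in $W_\infty$.

\section{Joint limit law of $\cP$ and $\cH$: Proof of Theorem \ref{currents}}
\label{seccurrents}

\begin{proof}
The second assertion is \eqref{ZGUE}. For the first, note that $\cP_\ell(x)$ has
the law of $J_\ell(N+x)$. The reflection $\omega(j)\mapsto-\omega(-j)$ preserves
the law of the process and turns $\cP_\ell(x)$ into $\cH_\ell(-x-1)$. Set
\[
r=t-t^{2/3},\qquad d=\lfloor\gamma t^{2/3}+t^{2/5}\rfloor,\qquad
\cP'=\cP_r(-d),\qquad \cH'=\cH_r(d-1),
\]
and abbreviate $\cP=\cP_t(x)$ and $\cH=\cH_t(x)$. By \eqref{J}, each of
$\cP,\cH,\cP',\cH'$ converges in distribution to $Z_C$. It therefore suffices to
show that $(\cP,\cH)$ agrees with a pair of independent variables with
probability tending to $1$.

\medskip\noindent\emph{Step 1: going back to time $r$.}
Start two more ASEPs at time $r$, under the basic coupling, from
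\[
\zeta_r=\mathbf 1_{\Z_{\leq-d}},\qquad
\zeta'_r=\max\{\zeta_r,\mathbf 1_{\{\omega_r=2\}}\}.
\]
By Section~\ref{basic}, $\zeta'_t$ dominates $\mathbf 1_{\{\omega_t=2\}}$ and
differs from $\zeta_t$ at exactly $\cP'$ sites. Hence
\[
\cP\leq\cP'+\sum_{j>x}\zeta_t(j).
\]
The sum has the law of $J_{t^{2/3}}(x+d-1)$. As $t^{2/5}/t^{1/3}\to\infty$, it
converges to $0$ by \eqref{J} with $c=-\infty$. Thus $\Pb(\cP>\cP')\to0$, and
for each $m\geq1$,
\[
\Pb(\cP<m\leq\cP')=\Pb(\cP'\geq m)-\Pb(\cP\geq m)+\Pb(\cP'<m\leq\cP)\to0 .
\]
Since $\cP'$ is tight, $\Pb(\cP\neq\cP')\to0$. This holds for every $x$, so by
reflection $\Pb(\cH\neq\cH')\to0$.

\medskip\noindent\emph{Step 2: independence at time $r$.}
Let $G$ be the event that a letter $2$ visits the origin during $[0,r]$. The
rightmost $2$ jumps to the right at rate $p$ and to the left at rate at most
$q$. By comparison with a biased random walk, once at the origin it stays in
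$[0,\infty)$ forever with probability at least $1-\tau$. The strong Markov
property gives
\[
(1-\tau)\Pb(G)\leq\Pb(\cP_r(-1)\geq1)=\Pb(J_r(N-1)\geq1).
\]
Since $N-\gamma r\sim\gamma t^{2/3}$, the right side tends to $0$, again by
\eqref{J} with $c=-\infty$.

Define $\cP''$ like $\cP'$, but ignoring all updates of edges in $[0,\infty)$.
Outside $G$, these updates do not involve a $2$ up to time $r$. So
$\Pb(\cP'\neq\cP'')\to0$. Define $\cH''$ like $\cH'$, but ignoring all updates
of edges in $(-\infty,0]$. By reflection, $\Pb(\cH'\neq\cH'')\to0$. The
variables $\cP''$ and $\cH''$ are functions of the clocks and coins of disjoint
sets of edges, so they are independent.
\end{proof}

\section{Proof of Theorem \ref{rank}: the rank is in equilibrium}\label{secrank}

\begin{proof}
Let $\xi_\ell$ be $\omega_\ell$ with all block letters replaced by one letter
$*$, where $-2<*<2$. The process $\xi$ is itself an ASEP, and $\xi_t$ determines
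$\cP_t(x)$ and $\cH_t(x)$. Let $w_\ell\in\Omega$ be the word spelled by the
block: $w_\ell(k)$ is the letter of rank $k$ for $|k|\leq N$, and
$w_\ell(k)=\sgn(k)$ otherwise. Then $K_\ell$ is the position of $0$ in $w_\ell$.
Call the edge $(k,k+1)$ \emph{open} at time $\ell$ if $-N\leq k<N$ and the stars
of ranks $k$ and $k+1$ are neighbors in $\xi_\ell$.

An update of $\omega$ between two block letters leaves $\xi$ unchanged and
updates $w$ at an open edge. Any other update leaves $w$ unchanged. We may
therefore construct $(\xi,w)$ as follows, without changing its jump rates. Run
$\xi$ with one family of clocks and coins. Run $w$ with a second, independent
family, ignoring the rings at edges which are not open. We construct the chain
$W$ of Section~\ref{countable} from the second family too, using all its rings.

Fix $T>0$. Suppose that some edge $(a-1,a)$ with $-N<a\leq0$ and some edge
$(b,b+1)$ with $0\leq b<N$ are silent in both families during $[0,T]$. Then,
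throughout $[0,T]$, the star of rank $k$ sits at site $k$ for $a\leq k\leq b$,
so all edges in $[a,b]$ are open. Thus $w$ and $W$ undergo the same updates in
$[a,b]$, and outside $[a,b]$ both remain equal to $\sgn$. Consequently,
\[
\Pb(w_T\neq W_T)\leq2(1-e^{-2T})^N .
\]

For $t>T$ we have $w_t=\Phi(w_T)$, where the random map $\Phi:\Omega\to\Omega$
is the composition of the finitely many updates at open edges during $(T,t]$.
The word $W_T$ depends only on the second family up to time $T$, so it is
independent of $(\xi,\Phi)$. Let $W_\infty$ have law $\pi$ and be independent of
both families. Replacing $w_T$ first by $W_T$ and then by $W_\infty$, we get
\begin{equation}\label{tv}
\dTV\big((\xi_t,w_t),\,(\xi_t,\Phi(W_\infty))\big)
\leq2(1-e^{-2T})^N+\dTV(W_T,W_\infty).
\end{equation}

Given the path of $\xi$ and the ring times of the second family, $\Phi$ is a
sequence of updates at prescribed edges with independent coins. Each of them
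preserves $\pi$ by Lemma~\ref{eq}. Hence $\Phi(W_\infty)$ has law $\pi$ and is
independent of $\xi_t$. In particular, the left side of \eqref{tv} does not
depend on $T$. Let $t\to\infty$, so that $N\to\infty$, and then let
$T\to\infty$. By Lemma~\ref{eq}, the left side tends to $0$ as $t\to\infty$.
Reading off $\cP_t(x),\cH_t(x)$ from the first coordinate and the position of
$0$ from the second proves the theorem.
\end{proof}

\end{document}
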